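\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\oW}{\overline W}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Symplectic homology of smooth divisor complements without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
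Let $\oW$ be a Liouville domain whose Reeb flow is a free circle action on $Y=\partial\oW$. Collapsing the Reeb orbits gives a closed symplectic manifold $X$ with a divisor $\Sigma$. We prove that the symplectic homology of $\oW$ is the homology of the mapping cone of $t\iota-\Lambda\colon C_*(\oW)[t]\to C_*(\oW,Y)[t]$, where $\iota$ is the natural map and $\Lambda$ counts holomorphic spheres that meet $\Sigma$ exactly once.

The result holds over $\Z$ and needs no assumption on $c_1(TX)$. It removes the monotonicity hypothesis from the computation of Diogo and Lisi, and reduces their cascades to Morse trajectories and a single kind of curve. We apply it to complete intersections of all degrees and to a family of non-monotone surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

In this paper we compute the symplectic homology of every Liouville domain whose boundary is a prequantization space. Our starting point is the split Floer complex of Diogo and Lisi \cite{DLsplit}, which is defined under a monotonicity hypothesis. We remove that hypothesis, and show that the holomorphic spheres of smallest possible degree determine the answer. No abstract perturbations are used.

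Throughout, $(\oW,d\lambda)$ is a Liouville domain of dimension $2n$ with boundary $Y$, and the Reeb flow of $\alpha=\lambda|_Y$ is a free action of $S^1=\R/\Z$. Collapsing each Reeb orbit to a point produces a closed symplectic manifold $(X,\omega)$, in which $\Sigma=Y/S^1$ is Poincar\'e dual to $[\omega]$. We write $W=X\setminus\Sigma$, and $SH_*(W)$ for the symplectic homology of the completion of $\oW$. Every smooth ample divisor in a projective manifold arises in this way \cite[Lemma 2.2]{DLcomp}.

The main theorem of \cite{DLsplit} assumes, in this normalization, that $c_1(TX)=\tau[\omega]$ on spherical classes for some $\tau>1$. It states that the split complex is then well defined and that its differential counts four types of cascades: Morse trajectories, cylinders lying over spheres in $\Sigma$, and two types of configurations with a plane in $W$. Its homology is $SH_*(W)$ by \cite{DLcomp}. The inequality $\tau>1$ is what keeps multiple covers out of the differential. The hypothesis excludes anticanonical divisors, monotone pairs with $\tau<1$, and all non-monotone pairs.

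We call a holomorphic sphere in $X$ a \emph{line} if its intersection number with $\Sigma$ is $1$. In Section \ref{S:complex} we define two chain maps between Morse complexes,
\[
\iota,\Lambda\colon C_*(\oW)\longrightarrow C_*(\oW,Y).
\]
The first induces the natural map on homology. The second sends a chain to the chain swept out by the lines that meet it. Section \ref{S:moduli} sets up the Floer moduli spaces, Section \ref{S:triangle} contains the central geometric argument, and Section \ref{S:differential} assembles the pieces.

We prove three main results. The first has no hypothesis beyond those of the second paragraph. Theorem \ref{T:precise} is a sharper version.

\begin{theorem}\label{T:main}
For every commutative ring $\Bbbk$, the group $SH_*(W;\Bbbk)$ is a $\Bbbk[t]$-module, isomorphic to the homology of
\[
\Cone\big(t\iota-\Lambda\colon C_{*+n}(\oW;\Bbbk)[t]\longrightarrow C_{*+n}(\oW,Y;\Bbbk)[t]\big).
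\]
In particular, with coefficients in $\Bbbk$, there is a long exact sequence
\[
\cdots\to H_{*+n}(\oW)[t]\xrightarrow{\ t\iota-\Lambda\ }H_{*+n}(\oW,Y)[t]\to SH_*(W)\to H_{*+n-1}(\oW)[t]\to\cdots.
\]
\end{theorem}

The grading is by $\Z/2$ in general, and is refined in Section \ref{S:gradings}. Spheres of higher degree, spheres inside $\Sigma$ and multiple covers do not enter, whatever their Chern numbers. After cancelling generators, one obtains a complex on the generators of \cite{DLsplit} whose differential counts Morse trajectories and chains of lines (Corollary \ref{C:split}). We also obtain a necessary and sufficient condition for $SH_*(W)$ to vanish (Corollary \ref{C:vanish}). We do not compare our differential with that of \cite{DLsplit} term by term, and we do not compute the product.

Outside the monotone range, the closest earlier work is by Ganatra and Pomerleano \cite{GP}. For projective pairs, with normal crossings allowed, they construct a multiplicative version of the Morse--Bott spectral sequence of \cite{SeiBiased}. They observe that its first page is generated in multiplicities at most one, and deduce that it degenerates when certain counts of lines vanish. For a chain model in general, they propose to use logarithmic Gromov--Witten theory. Blakey \cite{Blakey} lifts their obstruction to Floer homotopy types. For anticanonical $\Sigma$, Pomerleano and Seidel \cite{PS} compute a deformation of symplectic cohomology. Theorem \ref{T:main} gives the answer whether or not the spectral sequence degenerates, and it solves the extension problems over $\Z$. These can be non-trivial: in Example \ref{E:F1}, $SH_*(W;\Z)$ contains $\Z[1/(d^2-1)]$.

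Theorem \ref{T:main} rests on a three-term recursion for Floer complexes. Let $F_k$ be the Floer complex of a Hamiltonian with slope in $(k,k+1)$, and let $c\colon F_k\to F_{k+1}$ be the continuation map. Let $b\colon F_k\to F_{k+1}$ count continuation cylinders in $X$ that meet $\Sigma$ once, at a prescribed point of the domain. See Proposition \ref{P:pushout} for a chain-level statement.

\begin{theorem}\label{T:triangle}
For every $k\in\Z$, there is an exact triangle
\[
F_{k-1}\xrightarrow{\ (c,b)\ }F_k\oplus F_k\xrightarrow{\ (b,-c)\ }F_{k+1}\longrightarrow F_{k-1}[1]
\]
in the homotopy category of complexes of free abelian groups.
\end{theorem}

The map $b$ is a version of multiplication by the Borman--Sheridan class (see \cite{Ton}). The idea that this class shifts multiplicities by one is taken from \cite{GP}. Under positivity assumptions, it also underlies the periodicity theorems for Rabinowitz Floer homology in \cite{Ueb} and \cite{GS}. Our proof uses a gauge transformation in the spirit of \cite{Sei97}, which we allow to have a zero. The passage from Theorem \ref{T:triangle} to Theorem \ref{T:main} is the linear algebra of the Euler sequence on $\CP^1$.

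The third result treats complete intersections, which \cite{DLsplit} names as an intended application.

\begin{theorem}\label{T:CI}
Let $X\subset\CP^{n+l}$ be a smooth complete intersection of multidegree $(d_1,\dots,d_l)$, with $n\ge3$, $l\ge1$ and all $d_i\ge2$. Let $\Sigma$ be a smooth section of $X$ by a hypersurface of degree $e$. Put $\kappa=d_1!\cdots d_l!$ if $e=1$ and $\sum d_i=n+l$, and $\kappa=0$ otherwise. Then $SH_*(W;\Z)$ is isomorphic, as a $\Z[t]$-module, to the homology of $\Cone((t+\kappa)\iota)$. In particular,
\[
SH_*(W;\Z)\cong H_{*+n}(\oW,Y)\oplus\bigoplus_{k\ge1}(t+\kappa)^k\,H_{*+n-1}(Y).
\]
\end{theorem}

Here degeneration for $e\ge2$ was known from \cite{GP}, and the additive splitting for affine hypersurfaces from \cite{Blakey}. Theorem \ref{T:CI} is proved in Section \ref{S:computations}. Sign conventions are collected in Section \ref{S:orientations}.

\section{Set--up}\label{S:setup}

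The backward Liouville flow embeds $(0,1]\times Y$ in $\oW$, with $\lambda=r\alpha$. Extended by zero, $r$ becomes a continuous function on $X$. It is smooth on $N=\{r>0\}$, and $\Sigma=\{r=1\}$. We identify $N$ with the disk bundle $\{\pi|\zeta|^2<1\}$ in a Hermitian line bundle $E\to\Sigma$, so that $r=1-\pi|\zeta|^2$. The contact structure is the horizontal distribution of a unitary connection, and the time-$\theta$ Reeb flow is multiplication by $e^{-2\pi i\theta}$. We use the convention $\omega(X_H,\cdot)=-dH$. Then $X_r$ is the Reeb field $R$, extended by zero along $\Sigma$.

If $u$ maps a compact oriented surface $S$ to $X$ and $u(\partial S)\subset W$, then Stokes' theorem gives
\begin{equation}\label{E:stokes}
\int_S u^*\omega=\int_{\partial S}u^*\lambda+u\cdot\Sigma .
\end{equation}
So every non-constant holomorphic sphere has $u\cdot\Sigma\ge1$, even if it lies in $\Sigma$. In particular, lines are simple and cannot degenerate.

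A compatible almost complex structure $J_\Sigma$ on $\Sigma$ lifts by the connection to a \emph{bundle almost complex structure} on $E$. This is invariant under multiplication by $\C^*$. On $N\setminus\Sigma$ it preserves the contact structure and takes $\partial_r$ to a positive multiple of $R$.

\begin{lemma}\label{L:J}
There is a compatible $J$ on $X$ that is a bundle almost complex structure on $\{r\ge\frac14\}$ and for which all lines are regular.
\end{lemma}

\begin{proof}
Choose $J_\Sigma$ so that all simple spheres in $\Sigma$ are regular. A line $u$ contained in $\{r\ge\frac14\}$ is homotopic to its projection $\bar u$ to $\Sigma$, so $\bar u$ has area $1$ and is simple. The linearized operator at $u$ is triangular. Its diagonal entries are the linearized operator at $\bar u$ and a Cauchy--Riemann operator on the degree one bundle $\bar u^*E$. Both are surjective. Every other line meets $\{r<\frac14\}$, and is regular for a generic choice of $J$ there \cite[Section 3.2]{MS}.
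\end{proof}

We fix such a $J$. Let $\M_{\mathrm{line}}$ be the manifold of unparametrized lines with one marked point, and let $\ev\colon\M_{\mathrm{line}}\to X$ be its evaluation map. The component in a class $A$ has dimension $2n+2c_1(A)-4$.

We write $Z=\R\times S^1$, with coordinate $z=s+i\theta$ and marked point $z_0=0$. We regard $\CP^1$ as $Z\cup\{\pm\infty\}$.

\section{The chain complex}\label{S:complex}

A \emph{Morse datum} is a Morse function $f$ on $W$ with a Morse--Smale gradient-like vector field, the pair being $(r,\partial_r)$ near $\Sigma$. The descending manifolds $W^u_f(p)$ have compact closure in $W$. They generate a complex $C_*(f)$ with homology $H_*(\oW)$. The ascending manifolds $W^s_f(p)$ may run out to $\Sigma$. They generate the dual complex $C^\lf_*(f)$, with homology $H_*(\oW,Y)$.

Let $\mathcal L$ be the manifold of parametrized lines $u\colon\CP^1\to X$ with $u^{-1}(\Sigma)=\{z_0\}$. Choose two Morse data $f,f'$ such that each $W^u_f(p)\times W^u_{f'}(q)$ is transverse to the diagonal, to the map $u\mapsto(u(+\infty),u(-\infty))$ on $\mathcal L$, and to $(\ev,\ev)$ on $\M_{\mathrm{line}}$. By Sard's theorem, this holds after moving $f$ and $f'$ by generic compactly supported diffeomorphisms. Put $C=C_*(f)$ and $C'=C^\lf_*(f')$.

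\begin{definition}\label{D:complex}
Writing $\#$ for the signed count of isolated points, define $\iota,\Lambda\colon C\to C'$ by
\begin{align*}
\iota(p)&=\sum_q\#\big(W^u_f(p)\cap W^u_{f'}(q)\big)\,q,\\
\Lambda(p)&=\sum_q\#\{u\in\mathcal L : u(+\infty)\in W^u_f(p),\ u(-\infty)\in W^u_{f'}(q)\}\,q .
\end{align*}
Let $\CC=\Cone(t\iota-\Lambda\colon C[t]\to C'[t])$. For $k\ge0$, let $\CC_k\subset\CC$ be the subcomplex $\Cone(C[t]_{\le k-1}\to C'[t]_{\le k})$, where the subscripts bound the degree in $t$. Thus $\CC_0=C'$.
\end{definition}

The counts are finite and define chain maps by Proposition \ref{P:operations} below. For $a,a'\in H_*(\oW)$, the definition gives
\begin{equation}\label{E:GW}
\iota(a)\cdot a'=a\cdot a',\qquad \Lambda(a)\cdot a'=\sum_{A\cdot\Sigma=1}GW^X_{A}(a,a',[\Sigma]).
\end{equation}
Since lines cannot degenerate, these three-point Gromov--Witten invariants are defined for any $X$, and can be computed with any compatible almost complex structure for which lines are regular.

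\subsection{Gradings}\label{S:gradings}
A generator of $C$ or $C'$ has degree equal to the dimension of the corresponding manifold minus $n$. Hamiltonian orbits are graded by the Conley--Zehnder index, as in \cite{DLsplit}. In general all degrees are taken modulo $2$, and $t$ is even.

Suppose that $c_1(TX)=\tau[\omega]$ in $H^2(X;\Q)$, with $\tau$ of any sign. Then some power $(\det TW)^{\otimes j}$ has a trivialization that extends to a section over $X$ with order $j\tau$ along $\Sigma$. It defines an additional $\Q$-grading, as in \cite[Section 3.1]{DLsplit}. A cylinder from $x_+$ to $x_-$ that passes through $\Sigma$ at $m$ prescribed points, and nowhere else, then has index $|x_+|-|x_-|+2m(\tau-1)$. So $b$ and $\Lambda$ are homogeneous of degree $2(\tau-1)$. All the arguments below respect this grading if we set $|t|=2(\tau-1)$ and shift the source of $t\iota-\Lambda$ accordingly.

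\section{Floer moduli spaces}\label{S:moduli}

\subsection{Cylinders with a marked point}

A \emph{Floer datum} consists of Hamiltonians $H_\theta$ and compatible almost complex structures $J_\theta$ on $X$, for $\theta\in S^1$. Near $\Sigma$ we require $J_\theta=J$ and $H_\theta=\sigma r+\mathrm{const}$, with slope $\sigma\in\Q\setminus\Z$. We also require the $1$-periodic orbits in $W$ to be non-degenerate and the Floer trajectories in $W$ to be regular. These orbits and trajectories define a complex $CF(H)$, with input at $s=+\infty$ and output at $s=-\infty$.

Near $\Sigma$, the function $-\log|\zeta|$ is subharmonic along Floer trajectories and along monotone continuation cylinders. These therefore stay in a compact Liouville subdomain. So $CF(H)$ is the usual Floer complex of slope $\sigma$, and $SH_*(W)$ is the direct limit of its homology as $\sigma\to\infty$.

It is convenient to treat Morse complexes on the same footing.

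\begin{definition}
An \emph{end datum} is one of the following.
\begin{enumerate}[(i)]
\item A Floer datum, with complex $CF(H)$. Its \emph{level} is $\lfloor\sigma\rfloor$.
\item A Morse datum with complex $C_*(f)$. Its level is $-1$. The constraint attached to a generator $p$ is $W^u_f(p)$ at an input and $W^s_f(p)$ at an output.
\item A Morse datum with complex $C^\lf_*(f)$. Its level is $0$. The constraint is $W^s_f(p)$ at an input and $W^u_f(p)$ at an output.
\end{enumerate}
\end{definition}

\begin{definition}
Let $m\in\{0,1\}$. Take an input end datum of level $\ell_+$ and an output end datum of level $\ell_-$, with
\begin{equation}\label{E:level}
\ell_-\ge\ell_++m .
\end{equation}
A \emph{cylinder datum} of weight $m$ between them is a $1$-form $K\in\Omega^1(Z,C^\infty(X))$ and a family of compatible almost complex structures $J_z$, subject to three conditions.
\begin{enumerate}[(i)]
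\item Near $\Sigma$, we have $J_z=J$ and $X_K=\gamma\otimes R$ for some $\gamma\in\Omega^1(Z)$.
\item The pair $(K,J_z)$ equals $(H_\theta\,d\theta,J_\theta)$ on a Floer end and $(0,J)$ on a Morse end. As in \cite{AS}, we allow an error that is supported in a compact subset of $W$ and decays, with all derivatives, faster than any exponential in $|s|$.
\item If $m=1$, then $J_z=J$ for $z$ near $z_0$.
\end{enumerate}
For generators $x_\pm$, let $\M_m(x_-,x_+)$ be the space of finite energy solutions $u\colon Z\to X$ of
\[
(du-X_K)^{0,1}=0,\qquad u\cdot\Sigma=m,\qquad u(z_0)\in\Sigma\ \text{ if } m=1 .
\]
At a Floer end, $u$ converges to $x_\pm$. At a Morse end, $u$ extends over $\pm\infty$ and takes a value in the constraint attached to $x_\pm$.
\end{definition}

\subsection{Compactness}

The winding estimate in the next proof is due to Pomerleano and Seidel \cite[Section 2.1]{PS}. We repeat it in order to include Morse ends and to show that monotonicity is not needed.

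\begin{lemma}\label{L:compact}
Let $u_\nu\in\M_m(x_-,x_+)$ be solutions for a sequence of cylinder data. Suppose that these data converge, or are obtained by gluing two cylinder data along a Floer end with neck length tending to infinity. Then a subsequence converges to a broken solution in which no cylinder lies in $\Sigma$ and all breaking takes place in $W$. Either there are no sphere bubbles, or $m=1$, the cylinders avoid $\Sigma$, and a single line is attached at $z_0$.
\end{lemma}

\begin{proof}
The energies are bounded by \eqref{E:stokes}. Gromov--Floer compactness in the closed manifold $X$ gives a limit consisting of a chain of cylinders with bubbles. A priori the chain may break at the constant orbits on $\Sigma$, which form a Morse--Bott family. We add up the contributions to the intersection number $m$.

A bubble contributes at least $1$. A cylinder contained in $\Sigma$ is holomorphic, since $X_K$ vanishes there. It closes up to a sphere and contributes at least $0$. Any other cylinder meets $\Sigma$ in isolated points of positive multiplicity, because its graph and $Z\times\Sigma$ are holomorphic for one almost complex structure on $Z\times X$. The same holds for an intersection at a Morse end.

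Now let $u$ be a cylinder, not contained in $\Sigma$, that converges to a point of $\Sigma$ at a Floer end of slope $\sigma$ and level $\ell$. Choose $d\ge1$ with $d\sigma\in\Z$. The map $e^{2\pi i\sigma\theta}u$ is $J$-holomorphic on the $d$-fold cover of the end. It extends over the puncture and meets $\Sigma$ there with some order $\mu\ge1$. (Applied to the necks, the same rotation shows that consecutive cylinders have the same limit.) So the end contributes $\sigma+\mu/d$ if it is positive, and $-\sigma+\mu/d$ if it is negative. These numbers are integers. Hence
\begin{equation}\label{E:winding}
\text{a positive end contributes}\ \ge\ell+1,\qquad\text{a negative end contributes}\ \ge-\ell .
\end{equation}

Call a \emph{run} a maximal connected part of the chain made of breaking orbits on $\Sigma$ and cylinders contained in $\Sigma$. Consider a run with levels $\ell'_\pm$ at its two extremities. Put $m'=1$ if $m=1$ and the run carries the marked point, and $m'=0$ otherwise. By \eqref{E:level}, $\ell'_--\ell'_+\ge m'$.

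We claim that the negative extremity contributes at least $\ell'_-+1$. If another cylinder is attached there, this is \eqref{E:winding}. Otherwise it is a Morse output. If $\ell'_-=-1$ there is nothing to prove. If $\ell'_-=0$, the constraint lies in a compact subset of $W$, so a bubble must join it to the run. In the same way, the positive extremity contributes at least $-\ell'_+$. The run therefore contributes at least $m'+1$.

If $m=1$ and the marked point is not on a run, then at $z_0$ there is an intersection point or a bubble, which contributes at least $1$. So the existence of a run would give a total of at least $m+1$, and there are no runs. All remaining contributions are positive, and the marked point accounts for $m$ of them. This leaves exactly the stated possibilities.
\end{proof}

\subsection{Transversality and the operations}\label{S:transversality}

Call a cylinder datum \emph{regular} if the spaces $\M_m$ are cut out transversely. When $m=1$, we require in addition that the spaces $\M_0$ for the same datum are cut out transversely, and that evaluation at $z_0$ on them is transverse to $\ev\colon\M_{\mathrm{line}}\to X$.

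We use the standard criterion. Suppose that the graph of a solution $u$ meets an open set in which $K$ can be perturbed freely, or meets an open set in which $J_z$ can be perturbed freely at a point where $du-X_K\ne0$. Then the universal linearized operator at $u$ is surjective, even on sections that vanish at $z_0$ and at the Morse ends. Indeed, an element of the cokernel solves the adjoint equation on $Z\setminus\{z_0\}$ and vanishes on an open set, so it vanishes by unique continuation.

By \eqref{E:level}, at least one end of every solution is an orbit in $W$ or is constrained to a descending manifold. We may perturb $K$ near these. So generic data, and generic paths of data, are regular.

\begin{proposition}\label{P:operations}
For a regular cylinder datum, counting the isolated points of the spaces $\M_m$ defines a chain map $\Phi_m$. It has the following properties.
\begin{enumerate}[(i)]
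\item Its homotopy class depends only on $m$ and the two end data.
\item We have $\Phi_m\circ\Phi_{m'}\simeq\Phi_{m+m'}$ whenever $m+m'\le1$ and the middle end datum is a Floer datum.
\item From $C$ to $C'$, we have $\Phi_0\simeq\iota$ and $\Phi_1\simeq\Lambda$.
\item Between Floer data of the same level, $\Phi_0$ is a homotopy equivalence.
\item Between a Floer datum and a Morse datum of the same level, in either direction, $\Phi_0$ is a homotopy equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a line in class $A$ bubbles off from a moduli space of dimension $j$. The remaining solution in $\M_0$ has index $j+2-2c_1(A)$. The space of such configurations therefore has dimension
\[
\big(j+2-2c_1(A)\big)+\big(2n+2c_1(A)-4\big)-2n=j-2,
\]
or less if there is also breaking. By regularity, no bubbles occur when $j\le1$. The same count applies to paths of data. By Lemma \ref{L:compact}, the moduli spaces of dimension at most one then degenerate only by Floer or Morse breaking in $W$. The usual gluing arguments \cite{PSS} give the chain map property, (i) and (ii).

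For (iii), take $K=0$ and $J_z=J$. Then $\M_0$ consists of constant maps and $\M_1$ of lines. This datum is regular by Lemma \ref{L:J} and the choice of $f,f'$. Part (iv) follows from (ii), since the constant datum gives the identity.

For (v), consider a composition Morse $\to$ Floer $\to$ Morse at a fixed level, with Morse data in general position. By (ii) it is homotopic to the count of constant maps. This is a Morse continuation map, hence a quasi-isomorphism. By (iv) we may compute the Floer homology with a small multiple of $\pm f$, so it is abstractly isomorphic to the Morse homology \cite{Vit}. A split injection between isomorphic finitely generated abelian groups is an isomorphism. So both maps are quasi-isomorphisms of complexes of free abelian groups, hence homotopy equivalences.
\end{proof}

By (ii) and (iv), the Floer complexes of level $k$ define one object $F_k$ of the homotopy category. We have morphisms $c=\Phi_0$ and $b=\Phi_1$ from $F_k$ to $F_{k+1}$, and $bc=cb$. Thus $b$ acts on $SH_*(W)=\varinjlim H_*(F_k)$. This is the action of $t$ in Theorem \ref{T:main}.

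\section{The exact triangle}\label{S:triangle}

\subsection{Statement of the chain-level result}

\begin{proposition}\label{P:pushout}
There are Floer data $H_k$ of level $k$ and $L_k$ of level $k-1$, for $k\in\Z$, with the following properties.
\begin{enumerate}[(i)]
\item $CF(L_k)$ is a subcomplex of $CF(H_k)$, spanned by some of the generators. The inclusion represents $c$.
\item There is a chain map $CF(H_k)\to CF(H_{k+1})$ representing $b$ that restricts to a chain map $CF(L_k)\to CF(L_{k+1})$ representing $b$.
\item The induced map $CF(H_k)/CF(L_k)\to CF(H_{k+1})/CF(L_{k+1})$ is an isomorphism.
\end{enumerate}
\end{proposition}

Granting this, the sequence
\[
0\to CF(L_k)\xrightarrow{(c,b)}CF(H_k)\oplus CF(L_{k+1})\xrightarrow{(b,-c)}CF(H_{k+1})\to0
\]
is exact. Its terms are free, so it gives the triangle of Theorem \ref{T:triangle}. The rest of this section proves the proposition.

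\subsection{The Hamiltonians}

We call $\{r<\frac14\}$ the \emph{inner region} and $\{\frac12<r<\frac34\}$ the \emph{band}. Choose a smooth function $G_1$ on $\{r\ge\frac14\}$ such that
\[
G_1=-r\ \text{ for } r\le\tfrac12,\qquad G_1=r-\tfrac54\ \text{ for } r\ge\tfrac34,\qquad -r\le G_1<0,
\]
and such that its critical points off $\Sigma$ are non-degenerate. These lie in the band. Put $G=\epsilon G_1$ and $G^0=-\epsilon r$. Here $\epsilon\in(0,1)$ is rational, and so small that the $1$-periodic orbits of $G$ off $\Sigma$ are its critical points and are non-degenerate as orbits. On $\{r\ge\frac14\}$, define
\[
H_{k,\theta}(x)=kr(x)+G(e^{2\pi ik\theta}x),\qquad L_{k}=kr+G^0 .
\]
The slopes are $k+\epsilon$ and $k-\epsilon$, so the levels are $k$ and $k-1$. The two functions agree for $r\le\frac12$. Extend them by the same function over the inner region, with non-degenerate orbits. For both, use the same family $J_\theta$, which is generic in the inner region and the band and equals $J$ elsewhere. Every trajectory has its ends in these two regions, so both data are regular \cite{FHS}.

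The orbits of $L_k$ in $W$ lie in the inner region, and we call them \emph{inner}. The orbits of $H_k$ in $W$ are the inner ones together with the \emph{outer} orbits $x^k_p(\theta)=e^{-2\pi ik\theta}p$, where $p$ is a critical point of $G$ in the band. Define
\[
\A(x)=0\ \text{ for inner } x,\qquad \A(x^k_p)=-G(p)>0 .
\]

\subsection{The cylinder data}

We consider three kinds of equations. Each is specified by a function $g\colon Z\to\C$, a closed $1$-form $\beta$ on $Z$, and a family of functions $G_s$.

\begin{enumerate}[(a)]
\item \emph{The Floer equation for $H_k$ or $L_k$.} Take $g=e^{-2\pi ik\theta}$ and $\beta=d\theta$. Take $G_s=G$ or $G_s=G^0$, respectively.
\item \emph{Weight $0$, from $L_k$ to $H_k$.} Take $g$ and $\beta$ as in (a). Let $G_s$ interpolate linearly from $G$ for $s\ll0$ to $G^0$ for $s\gg0$, with $\partial_sG_s\le0$. This is possible because $G\ge G^0$.
\item \emph{Weight $1$, from $H_k$ to $H_{k+1}$ or from $L_k$ to $L_{k+1}$.} Take $G_s=G$ or $G_s=G^0$, respectively. Fix a small closed disk $D$ centred at $z_0$. Let $\beta$ be closed, equal to $d\theta$ outside a compact set, and zero near $D$. Choose $g$ with $|g|\le1$ everywhere, $|g|=1$ outside $D$, and
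\[
g=e^{-2\pi ik\theta}\ \text{ for } s\gg0,\qquad g=e^{-2\pi i(k+1)\theta}\ \text{ for } s\ll0 .
\]
We require $g$ to be holomorphic near $z_0$, with a simple zero at $z_0$ and no other zero. This is possible because the winding numbers at the two ends differ by one.
\end{enumerate}

Let $\gamma_g$ be the real $1$-form whose $(0,1)$-part is $\frac{i}{2\pi}g^{-1}\bar\partial g$. In case (c) it vanishes near $z_0$, so it is smooth on $Z$. On an open set where $|g|=1$, it equals $\frac i{2\pi}g^{-1}dg$. In all three cases, set
\begin{equation}\label{E:K}
K(z,x)=r(x)\,\gamma_g+G_s\big(g(z)^{-1}x\big)\,\beta\qquad\text{for } r(x)\ge\tfrac14 .
\end{equation}
The second term makes sense because $|g|=1$ on the support of $\beta$.

In cases (a) and (b), take $K=H_k\,d\theta$ on the inner region and $J_z=J_\theta$. In case (c), extend $K$ over the inner region in any way that fits the ends. Choose $J_z$ to fit the ends, to equal $J$ for $z$ near $D$, and to equal $J$ outside the inner region and the band. We make the same choices for the $H$-version and the $L$-version of (c). The two versions then differ only on $\operatorname{supp}\beta\times\{r>\frac12\}$.

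Formula \eqref{E:K} is designed for the substitution $u=gv$. Since $R=-2\pi i\zeta$, we have
\[
du=g_*dv+\tfrac{i}{2\pi}g^{-1}dg\cdot R .
\]
Let $J'_z$ be the pull-back of $J_z$ under multiplication by $g(z)$, with $J'_z=J$ for $z\in D$ in case (c). Suppose that $r(v)\ge\frac14$, so that $r(u)\ge r(v)\ge\frac14$. Then $(du-X_K)^{0,1}=0$ is equivalent to
\begin{equation}\label{E:v}
(dv-X_{G_s}\otimes\beta)^{0,1}=0\quad\text{with respect to } J'_z .
\end{equation}
Where $|g|=1$, this holds because $du-X_K=g_*(dv-X_{G_s}\otimes\beta)$. On $D$, it holds because $\beta=0$ and $J$ is $\C^*$-invariant.

In particular, when $G_s=G$, each critical point $p$ in the band gives a solution $u=gp$. In case (c) it goes from $x_p^k$ to $x_p^{k+1}$, and meets $\Sigma$ once, at $z_0$.

\subsection{An energy estimate}

The following lemma is a variant of the integrated maximum principle \cite[Lemma 7.2]{AS}, applied to $v$ rather than $u$.

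\begin{lemma}\label{L:energy}
Let $u\in\M_m(x_-,x_+)$, where $m=0$ in cases (a) and (b), and $m=1$ in case (c). Then $\A(x_-)\le\A(x_+)$. If equality holds, then one of the following is true:
\begin{enumerate}[(i)]
\item both orbits are inner, and $r(u(z))\le\frac14$ for all $z\in\operatorname{supp}\beta$;
\item both orbits are outer, and $u=gp$ for a critical point $p$ of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $v=g^{-1}u$ on $u^{-1}(N)$, as a map to $E$. We check that $v$ is smooth and avoids the zero section. This needs proof only at $z_0$ in case (c). Near $z_0$ the map $u$ is $J$-holomorphic, so it is a holomorphic section of the pull-back of $E$ by its projection to $\Sigma$. It has a simple zero there because $u\cdot\Sigma=1$, and so does $g$.

Let $S\subset u^{-1}(N)$ be the open set where $r(v)>\frac14$. Since $r(u)\ge r(v)$, the closure of $S$ lies in $u^{-1}(N)$. Equation \eqref{E:v} holds on $S$.

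Fix a smooth function $\chi$ with $\chi(r)=0$ for $r\le\frac14$, $\chi'(r)>0$ for $r>\frac14$, and $\chi(r)=r$ for $r\ge\frac12$. Put $\lambda_\chi=\chi(r)\alpha$. Let $G^\chi_s$ equal $-\epsilon\chi(r)$ for $r\le\frac12$ and $G_s$ for $r\ge\frac12$. On $\{\frac14<r<1\}$, the form $d\lambda_\chi$ tames $J'_z$, and
\[
d\lambda_\chi(X_{G_s},\cdot)=-dG^\chi_s .
\]
For $r\ge\frac12$ both claims hold because $d\lambda_\chi=\omega$. For $r\le\frac12$ they follow from $J'_z=J$, $X_{G_s}=-\epsilon R$ and $d\lambda_\chi=\chi'dr\wedge\alpha+\chi\,d\alpha$.

The $1$-form $\eta=v^*\lambda_\chi-G^\chi_s(v)\beta$ on $S$ extends by zero to a smooth form on $Z$. Write $\nabla v=dv-X_{G_s}\otimes\beta$. Since $\beta$ is closed, on $S$ we have
\[
d\eta=\big(d\lambda_\chi(\nabla_sv,\nabla_\theta v)-\partial_sG_s(v)\big)\,ds\wedge d\theta .
\]
The last term occurs only in case (b), where $\beta=d\theta$. By \eqref{E:v} and taming, $d\eta\ge0$, and $d\eta$ vanishes only where $\nabla v=0$. The form $\eta$ vanishes near an inner end. At an outer end $v$ converges to a critical point $p$, and the integral of $\eta$ over a circle tends to $-G(p)$. By Stokes' theorem,
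\[
\A(x_+)-\A(x_-)=\int_Zd\eta\ge0 .
\]

Suppose that equality holds, so that $\nabla v=0$ on $S$. Where $\frac14<r(v)<\frac12$, this says $dv=-\epsilon\beta\otimes R$, so $r(v)$ is locally constant there. Near a boundary point of $S$, the smooth function $\chi(r(v))$ would then have zero derivative and vanish at that point. It would vanish nearby, which is absurd. Hence $S$ is empty or $S=Z$.

If $S$ is empty, we are in case (i), because $r(u)=r(v)$ on the support of $\beta$. If $S=Z$, both orbits are outer, so $G_s=G$. On the positive end $\partial_sv=0$, so $v$ equals a critical point $p$ there. The equation $dv=X_G\otimes\beta$ then gives $v\equiv p$.
\end{proof}

\subsection{Transversality}

\begin{lemma}\label{L:special}
In case (c), each solution $u=gp$ is a regular isolated point of $\M_1(x_p^{k+1},x_p^k)$.
\end{lemma}

\begin{proof}
The map $u$ lies in one fibre of $E$. Multiplication by $g$ in the fibre direction, and the identity in the horizontal direction, define a bundle map $Z\times T_pX\to u^*TX$. Away from $z_0$ it is an isomorphism. By \eqref{E:v}, it intertwines the linearized operator $D_u$ with
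\[
D_p\xi=(d\xi-B\xi\otimes\beta)^{0,1},
\]
where $B$ is the linearization of $X_G$ at $p$. The operator $D_p$ has index $0$, since its two ends are the same non-degenerate orbit. The zero of $g$ adds $2$ to the index, and the constraint $u(z_0)\in\Sigma$ subtracts $2$. It therefore suffices to show that the constrained operator is injective.

Take an element of $\ker D_u$ that is tangent to $\Sigma$ at $z_0$. The projection of $u$ to $\Sigma$ is constant, so the fibre component of this element is holomorphic near $z_0$. It vanishes at $z_0$, so it is divisible by $g$. The element thus comes from some $\xi\in\ker D_p$. Let $h$ be the quadratic Hamiltonian generating $B$. As $\beta$ is closed and $\xi$ decays exponentially,
\[
\tfrac12\int_Z|d\xi-B\xi\otimes\beta|^2=\int_Z\xi^*\omega-d\big(h(\xi)\beta\big)=0 .
\]
So $d\xi=B\xi\otimes\beta$. Then $\xi$ is independent of $s$ on the ends, hence zero there, hence zero everywhere.
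\end{proof}

\begin{lemma}\label{L:generic}
In case (c), both versions of the cylinder datum are regular for a generic choice of $K$ on the inner region and of $J_z$ on the band, for $z$ away from $D$.
\end{lemma}

\begin{proof}
We apply the criterion of Section \ref{S:transversality} to a solution $u$ in $\M_0$ or $\M_1$. If $u$ meets the inner region, we perturb $K$. Otherwise $u$ converges at $+\infty$ to an outer orbit $x^k_p$, and lies in the band for $s\gg0$. We can then perturb $J_z$, unless $du-X_K$ vanishes for all $s\gg0$. In that case $u=gp$ on the end, and hence everywhere by unique continuation. This solution does not belong to $\M_0$, and it is regular by Lemma \ref{L:special}.
\end{proof}

\subsection{Proof of Proposition \ref{P:pushout}}

By Lemma \ref{L:energy} in case (a), a Floer trajectory with inner input has inner output and stays in $\{r\le\frac14\}$. This holds for both $H_k$ and $L_k$, which agree near that region. So $CF(L_k)$ is the subcomplex of $CF(H_k)$ spanned by the inner orbits.

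In case (b) every input is inner, so every solution stays in $\{r\le\frac14\}$. There the equation is the Floer equation of $L_k$. The datum is therefore regular, and its isolated solutions are the constant trajectories. This proves (i).

Now take the data of Lemma \ref{L:generic}. By Lemma \ref{L:energy}, a solution of either version of (c) with inner input has inner output, and its graph avoids $\operatorname{supp}\beta\times\{r>\frac14\}$. The two versions agree near such a graph. They thus have the same solutions with inner input, and the same linearized operators at them. This proves (ii).

Finally, both quotient complexes have bases indexed by the critical points of $G$ in the band. Order these by the value of $-G$. By Lemma \ref{L:energy}, the matrix of the induced map is triangular, and the only solutions between points of equal value are the maps $gp$. By Lemma \ref{L:special}, the diagonal entries are $\pm1$. This proves (iii), and completes the proof of Theorem \ref{T:triangle}. \qed

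\section{Lines and the differential}\label{S:differential}

Write $i,t\colon\CC_{k-1}\to\CC_k$ for the inclusion and for multiplication by $t$, where $k\ge1$. We extend the notation to $k=0$ by setting $\CC_{-1}=C$, and letting $i,t\colon\CC_{-1}\to\CC_0$ denote $\iota$ and $\Lambda$.

\begin{theorem}\label{T:precise}
There are homotopy equivalences $\psi_k\colon\CC_k\to F_k$, for $k\ge-1$, such that
\begin{equation}\label{E:intertwine}
\psi_{k}\,i\simeq c\,\psi_{k-1},\qquad\psi_{k}\,t\simeq b\,\psi_{k-1}\qquad(k\ge0).
\end{equation}
\end{theorem}

\begin{proof}
Let $\psi_{-1}=\Phi_0\colon C\to F_{-1}$, and let $\psi_0$ be a homotopy inverse of $\Phi_0\colon F_0\to C'$. Both are homotopy equivalences by Proposition \ref{P:operations}(v). Parts (ii) and (iii) of that proposition give
\[
\psi_0^{-1}c\,\psi_{-1}\simeq\iota,\qquad\psi_0^{-1}b\,\psi_{-1}\simeq\Lambda .
\]
This is \eqref{E:intertwine} for $k=0$.

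For each $k\ge0$, there is an exact triangle
\begin{equation}\label{E:algtriangle}
\CC_{k-1}\xrightarrow{\ (i,t)\ }\CC_k\oplus\CC_k\xrightarrow{\ (t,-i)\ }\CC_{k+1}\longrightarrow\CC_{k-1}[1].
\end{equation}
For $k=0$, this is the definition of $\CC_1$ as a cone. For $k\ge1$, the first three terms form a short exact sequence of free complexes. To see this, apply to the coefficients in $C$ and in $C'$ the exact sequences
\[
0\to\Z[t]_{\le j-1}\xrightarrow{(1,t)}\Z[t]_{\le j}\oplus\Z[t]_{\le j}\xrightarrow{(t,-1)}\Z[t]_{\le j+1}\to0\qquad(j\ge0).
\]

Suppose that $\psi_{k-1}$ and $\psi_k$ satisfy \eqref{E:intertwine}. Then $\psi_{k-1}$ and $\psi_k\oplus\psi_k$ give a commutative square in the homotopy category, from the first arrow of \eqref{E:algtriangle} to the first arrow of Theorem \ref{T:triangle}. Complete it to a morphism of triangles, with third component $\psi_{k+1}$. This is an isomorphism by the five lemma. Commutativity of the second square is \eqref{E:intertwine} for $k+1$.
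\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Tensor the maps $\psi_k$ with $\Bbbk$, take homology and pass to the direct limit. Since $\CC=\bigcup_k\CC_k$, the first relation in \eqref{E:intertwine} gives $H_*(\CC\otimes\Bbbk)\cong SH_*(W;\Bbbk)$. The second relation shows that this isomorphism is $\Bbbk[t]$-linear.
\end{proof}

We now return to the generators of \cite{DLsplit}. Choose $f$ with $f=r$ on $\{r\ge\frac15\}$. Choose $f'$ equal to $-f$ on $\{r\le\frac14\}$, with its other critical points obtained by perturbing a Morse--Bott minimum along $\{r=\frac12\}\cong Y$. Then $\iota$ is the inclusion of a subcomplex, and it remains so after a small generic perturbation. We have $C'=C\oplus Q$ as groups, where $Q$ is a Morse complex of $Y$ shifted by one. For $q\in Q$, write the differential of $C'$ as $\partial_Yq+\delta q$, with $\delta q\in C$. Write $\Lambda=\Lambda_C+\Lambda_Q$ for the two components of $\Lambda$.

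\begin{corollary}\label{C:split}
$SH_*(W)$ is the homology of the complex $C'\oplus\bigoplus_{k\ge1}t^kQ$, in which $C'$ is a subcomplex and
\[
\partial(t^kq)=t^k\partial_Yq+\sum_{j=1}^{k}t^{k-j}\Lambda_Q\Lambda_C^{\,j-1}\delta q+\Lambda_C^{\,k}\delta q .
\]
\end{corollary}

\begin{proof}
Comparing leading coefficients shows that $t\iota-\Lambda$ is injective and that its image is complementary to $C'\oplus\bigoplus_{k\ge1}t^kQ$. So $\CC$ is quasi-isomorphic to the cokernel. In the cokernel, $t^ka=t^{k-1}\Lambda_Qa+t^{k-1}\Lambda_Ca$ for $a\in C$ and $k\ge1$. Apply this $k$ times to $t^k\delta q$.
\end{proof}

This complex has one Morse complex of $W$, and one Morse complex of $Y$ for each multiplicity $k\ge1$, exactly as in \cite{DLsplit}. The term that lowers the multiplicity by $j$ counts chains of $j$ lines joined by Morse trajectories.

\begin{corollary}\label{C:vanish}
Let $\Bbbk$ be $\Z$ or a field. Then $SH_*(W;\Bbbk)=0$ if and only if $\Lambda\colon H_*(\oW;\Bbbk)\to H_*(\oW,Y;\Bbbk)$ is an isomorphism and $\Lambda^{-1}\iota$ is nilpotent.
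\end{corollary}

\begin{proof}
By Theorem \ref{T:main}, vanishing means that $t\iota-\Lambda$ is bijective on homology. Reducing modulo $t$, this forces $\Lambda$ to be bijective. Given that, the only power series that $1-t\Lambda^{-1}\iota$ sends to $a$ is $\sum_jt^j(\Lambda^{-1}\iota)^ja$. It is a polynomial for all $a$ exactly when $\Lambda^{-1}\iota$ is nilpotent, because $H_*(\oW;\Bbbk)$ is finitely generated.
\end{proof}

\section{Computations}\label{S:computations}

If $H_*(\oW;\Z)$ is free, then $C$ and $C'$ are homotopy equivalent to their homology. In that case $\CC$ is determined by the two pairings in \eqref{E:GW}.

\begin{example}
For a hyperplane in $\CP^n$, we have $\iota=0$, and $\Lambda$ takes the point to the fundamental class. So $SH_*(\C^n)=0$. For the diagonal in $\CP^1\times\CP^1$, the map $\Lambda$ vanishes on homology, and $\iota$ is multiplication by $-2$ on $H_2$. So $SH_*(T^*S^2)\cong\Z[t]^2\oplus\Z[t]/(2t)$, in agreement with the computation in \cite{DLcomp}.
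\end{example}

\begin{example}\label{E:F1}
Let $X$ be the blow-up of $\CP^2$ at a point, with hyperplane class $H$ and exceptional curve $E_0$. Let $\Sigma$ be a smooth curve in the class $dH-E_0$, with $d\ge4$. Its genus is $g=(d-1)(d-2)/2$, and $(X,\omega)$ is not monotone. For the integrable complex structure, the only line is $E_0$, and it is regular.

The exact sequence of the pair $(X,\Sigma)$ shows that $H_*(W)$ is $\Z$ in degree $0$ and $\Z^{2g+1}$ in degree $2$. The group $H_2(W)$ maps onto the orthogonal complement of $[\Sigma]$ in $H_2(X)$, which is generated by $a=H-dE_0$. Both pairings in \eqref{E:GW} factor through this quotient, where they take the values $a\cdot a=1-d^2$ and $(a\cdot E_0)^2=d^2$. Hence
\[
SH_*(W;\Z)\cong\Z[t]^{4g+2}\oplus\Z[t]/\big((d^2-1)t+d^2\big).
\]
The last summand is the ring $\Z[1/(d^2-1)]$. So $SH_*(W;\Z)$ is torsion-free but not free, although $H_1(Y)$ contains $\Z/(d^2-1)$. In particular, it is not the direct sum of the homologies of the Morse--Bott families.
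\end{example}

\begin{proof}[Proof of Theorem \ref{T:CI}]
If $e\ge2$, every intersection number with $\Sigma$ is divisible by $e$. There are no lines in our sense, so $\Lambda=0$.

Let $e=1$. Then $W$ is the Milnor fibre of the cone over $\Sigma$, so it is homotopy equivalent to a bouquet of $n$-spheres \cite{Hamm}. Its homology is free, and it suffices to check that $\Lambda=-\kappa\iota$ on rational homology. Let $\tau=n+l+1-\sum d_i$, so that $c_1(TX)=\tau[\omega]$ and $\tau\le n$. The number $\Lambda(a)\cdot a'$ vanishes unless $\dim a+\dim a'=2n+2-2\tau$. This disposes of the case $\tau\le0$, and of the case where $a$ and $a'$ are both points.

In the remaining cases $\tau\ge1$, and we may assume that $a\in H_n(W)$. Its image in $X$ is dual to a primitive class, since it is represented away from $\Sigma$. We use the following known fact about the small quantum product on a Fano complete intersection of dimension at least three; see \cite{Bea}, \cite{CJ} and \cite{Hu}. If $h$ is the hyperplane class and $\gamma$ is primitive, then $h*\gamma=0$ when $\tau\ge2$, and $h*\gamma=-d_1!\cdots d_l!\,q\gamma$ when $\tau=1$. By \eqref{E:GW}, $\Lambda(a)\cdot a'$ is the coefficient of $q$ in the pairing of $h*a$ with $a'$. It therefore equals $-\kappa\,a\cdot a'$, as required.

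Finally, in the basis $(t+\kappa)^k$ of $\Z[t]$, the cone of $(t+\kappa)\iota$ is the direct sum of $C'$ and one copy of $\Cone(\iota)$ for each $k\ge1$. The homology of $\Cone(\iota)$ is that of $Y$, shifted by one.
\end{proof}

\section{Orientations}\label{S:orientations}

We use coherent orientations \cite{FH}, normalized so that complex linear operators carry their complex orientation, as in \cite[Section 7]{DLsplit}. The condition $u(z_0)\in\Sigma$ cuts down the domain of the linearized operator by a complex line, so it does not affect compatibility with gluing. At Morse ends we take fibre products with oriented ascending or descending manifolds.

When $K=0$ and both ends are Morse ends, the space of constant maps and the space $\mathcal L$ are even-dimensional and carry their complex orientations. Thus $\iota$ and $\Lambda$ are defined by the same sign rule, and these are the signs in \eqref{E:GW}.

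No further sign has to be computed. The proof of Proposition \ref{P:pushout} only compares moduli spaces whose linearized operators are identical, and the diagonal entries in part (iii) only need to be units.

\end{document}
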